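\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\be}{\mathbf{e}}

\title{Every Rational Number in $[0,1)$ Is a Tur\'an Density\\ in the Hypercube}
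\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(Q_n,H)$ be the largest number of edges in a subgraph of the hypercube $Q_n$ without a copy of the graph $H$, and let $\pi_\square(H)=\lim_{n\to\infty}\ex(Q_n,H)/|E(Q_n)|$. We prove that for every rational $\alpha\in[0,1)$ there is a connected graph $H$, contained in one edge layer of a hypercube, with
\[
\pi_\square(H)=\alpha .
\]
The lower bound comes from a construction based on prefix sums. For the matching upper bound, we solve the Tur\'an problem for a finite family of local obstructions to this construction, and then replace the family by a single graph.
\end{abstract}

\section{Introduction}

The hypercube $Q_n$ has vertex set $\{0,1\}^n$, and its edges join the vectors at Hamming distance one. The coordinate in which the endpoints of an edge differ is its \emph{direction}. We write $[n]=\{1,\ldots,n\}$ and $e(G)=|E(G)|$. Let $\ex(Q_n,H)$ be the largest number of edges in a subgraph of $Q_n$ that has no subgraph isomorphic to $H$. By averaging over subcubes, $\ex(Q_n,H)/e(Q_n)$ converges, and its limit $\pi_\square(H)$ is the \emph{hypercube Tur\'an density} of $H$. An \emph{edge layer} consists of the edges between the vectors of two consecutive weights, and a graph is \emph{layered} if it embeds in an edge layer.

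Exact values of $\pi_\square$ are hard to obtain, even for cycles. All even cycles other than $C_4$, $C_6$, and $C_{10}$ have density zero, by work of Chung~\cite{chung} and of F\"uredi and \"Ozkahya~\cite{FO}. Alternate layers give $\pi_\square(C_4)\ge1/2$, and Zhou et al.~\cite{zhou} proved $\pi_\square(C_4)<0.5909$. Conder~\cite{conder} and Baber~\cite{baber} proved $1/3\le\pi_\square(C_6)\le0.36577$. Grebennikov and Marciano~\cite{GM} showed that $\pi_\square(C_{10})>0$, and Peji\'c~\cite{pejic} obtained $1/8\le\pi_\square(C_{10})\le\pi_\square(C_6)$. Large classes of graphs of density zero were found by Conlon~\cite{conlon} and Zhu~\cite{zhu}. At the other extreme, Axenovich and Peji\'c~\cite{AP}, building on Ellis, Ivan, and Leader~\cite{EIL}, constructed layered graphs with densities tending to one. We know of no layered graph whose density has been determined and is positive.

This raises the question of which numbers occur as hypercube Tur\'an densities. When the host is a complete graph, the Erd\H{o}s--Stone theorem~\cite{ES} allows only the values $1-1/r$. In contrast, Gao, Pikhurko, Rong, and Sun~\cite{GPRS} showed that every rational in $[0,1)$ is the codegree density of a finite family of hypergraphs. We show that in the hypercube every such value is attained by a single graph.

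\begin{theorem}\label{main}
For every rational number $\alpha\in[0,1)$, there is a connected layered graph $H$ with
\[
\pi_\square(H)=\alpha .
\]
\end{theorem}

Our $H$-free graph retains an edge according to the number of ones before its direction minus the number of ones after it. This statistic is due to Conder~\cite{conder}, and related colourings appear in~\cite{ARSV,chung}. In Section~\ref{sec:frames} we define local obstructions to this structure. In Section~\ref{sec:upper} we show that excluding finitely many of them forces density at most $\alpha$. Averaging over subcubes of a fixed dimension leaves a positive error, which we remove by a stability argument and an induction on $n$, in the spirit of Simonovits~\cite{sim}. One spectral estimate uses matrices twisted by roots of unity, an idea from Huang~\cite{huang} and Tikaradze~\cite{tik}. In Section~\ref{sec:main} we merge the obstructions into one graph. For this we combine tensor products, a familiar device in hypergraph Tur\'an theory, with the duplication of coordinates studied by Zhu~\cite{zhu}.

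\section{Frames and Obstructions}\label{sec:frames}

A single edge has density zero, so we fix $\alpha=b/N$ with integers $1\le b\le N-2$, not necessarily coprime. Implicit constants depend only on $b$, $N$, and any subscripts. The notation $o(\cdot)$ refers to the dimension tending to infinity, uniformly in the graphs and sets involved.

For a finite set $D$, let $Q_D$ be the cube on $\{0,1\}^D$. We write $v^x$ for the neighbour of $v$ in direction $x$, and call $v$ even or odd according to its weight $|v|$. A \emph{facet} is a subcube of codimension one. A \emph{pattern} is a graph $P$ given as a subgraph of a specific cube $Q_D$. An \emph{aligned copy} of $P$ is its image under an isomorphism from $Q_D$ onto a subcube of another cube. For a finite family $\cF$ of patterns, we define $\pi^*(\cF)$ in the same way as $\pi_\square$, forbidding only the aligned copies of members of $\cF$.

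For $G,G'\subseteq Q_k$, let $d(G)=e(G)/e(Q_k)$ and $\dist(G,G')=|E(G)\triangle E(G')|/e(Q_k)$. For a vertex set $U$, let $e_G(U)$ and $\partial_GU$ count the edges of $G$ inside $U$ and leaving $U$. We omit the subscript when $G=Q_k$, so $2e(U)+\partial U=k|U|$. The edge-isoperimetric inequality~\cite{hart} states that
\begin{equation}\label{iso}
\partial U\ge|U|\log_2(2^k/|U|).
\end{equation}
Put $\rho=\cos(\pi/2N)$. Every $2N$-th root of unity $\omega\ne1$ satisfies $|1+\omega|/2\le\rho$. Hence, for $\psi\in\{\pm1\}^t$, a uniformly random $v\in\{0,1\}^t$, and every residue $z$,
\begin{equation}\label{mix}
\Pr(\psi\cdot v\equiv z \bmod 2N)=\frac1{2N}+O(\rho^t).
\end{equation}

\paragraph{Frames.}
Let $\eps$ be a skew-symmetric matrix indexed by $D$ with off-diagonal entries $\pm1$. Call it \emph{transitive} if, for some linear order on $D$, we have $\eps_{ax}=1$ exactly when $x<a$. Call it an \emph{order matrix} if $(\sigma_a\sigma_x\eps_{ax})$ is transitive for some $\sigma\in\{\pm1\}^D$. Negating $\sigma$ at the least element makes that element the greatest, so any prescribed element can be made the least. Thus, for each $p\in D$,
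\begin{equation}\label{crit}
\eps\text{ is an order matrix}\iff(\eps_{ap}\eps_{xp}\eps_{ax})_{a,x\ne p}\text{ is transitive.}
\end{equation}

An \emph{arc} is a set $\{z,z+2,\ldots,z+2b-2\}\subseteq\Z_{2N}$. A \emph{window} is the union of an arc of even residues and an arc of odd residues. An example is $B=\{0,\ldots,2b-1\}$. Given an order matrix $\eps$ and windows $B_a$ for $a\in D$, put $h_a(v)=\sum_x\eps_{ax}v_x$. The corresponding \emph{frame} is the spanning subgraph of $Q_D$ that contains the edge $vv^a$ if and only if $h_a(v)\in B_a$ modulo $2N$.

Frames are preserved by automorphisms of the cube and by restriction to subcubes. By~\eqref{mix}, every frame in $Q_k$ has density $\alpha+O(\rho^k)$. After an automorphism, every frame is \emph{standard}, meaning that
\begin{equation}\label{std}
h_a(v)=\sum_{x<a}v_x-\sum_{x>a}v_x=2\sum_{x<a}v_x+v_a-|v|.
\end{equation}
Let $G_n\subseteq Q_n$ be the standard frame all of whose windows are $B$. This will be our $H$-free graph. The next two lemmas are proved in the appendix.

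\begin{lemma}\label{rigid}
The following hold for all large $k$.
\begin{enumerate}[(a)]
\item Two frames in $Q_k$ at distance less than $1/(10N^2k)$ have the same matrix and windows, up to negating all of them simultaneously. In particular, they are equal.
\item Let $4\le m\le k-2$, and let $T_1,\ldots,T_m$ be frames on facets of $Q_k$ obtained by fixing distinct coordinates. If any two agree on the intersection of their facets, then they are restrictions of one frame in $Q_k$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{edges}
There are $c,\kappa>0$ such that the following hold for all large $k$, all $U\subseteq V(Q_k)$, and all frames $T$ in $Q_k$.
\begin{enumerate}[(a)]
\item For $\psi\in\{\pm1\}^k$ and $A\subseteq\Z_{2N}$, the number of $v\in U$ with $\psi\cdot v\in A$ is
\[
\frac{|A|}{2N}|U|+O(\partial U/k+\rho^k|U|).
\]
\item $e_T(U)=\alpha e(U)+o(k|U|)$.
\item $\partial_TU\ge c\,\partial U-e^{-\kappa k}2^k$.
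\item $e_T(U)\le\alpha k|U|/2-c\,\partial U+e^{-\kappa k}|U|$.
\end{enumerate}
\end{lemma}

\paragraph{Obstructions.}
An edge of direction $x$ with even endpoint $u$ has \emph{type} $x^+$ if $u_x=0$, and type $x^-$ if $u_x=1$. For a function $\psi$ on types and a walk $w$, let $\psi(w)$ be the sum of $\psi$ over the steps of $w$ from even to odd vertices, minus its sum over the other steps. Thus a step of type $x^\pm$ contributes $\pm\psi(x^\pm)$ times the change in coordinate $x$.

Let $C$ be a connected pattern and $L$ the set of types of its edges. Call $C$ \emph{orderable} if there are a vertex $r$ of $C$ and a matrix $M\in\{\pm1\}^{L\times L}$, with rows $M_a$, such that the following hold.
\begin{enumerate}[label=(O\arabic*)]
\item Every principal submatrix indexed by types with distinct directions is an order matrix, once its diagonal is replaced by zeros.
\item For each $a\in L$, the values $M_a(w)$ lie in one translate of $B$ modulo $2N$, where $w$ ranges over all walks in $C$ from $r$ to the even endpoint of an edge of type $a$.
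\end{enumerate}
The set $B$ misses four consecutive residues, and a closed walk may be traversed any number of times. So (O2) implies that
\begin{equation}\label{closed}
\text{every closed walk $w$ with $|M_a(w)|\le4$ has $M_a(w)=0$.}
\end{equation}
Call $C$ \emph{rich} if there are nine types that all occur at one even vertex and all occur at one odd vertex. An \emph{obstruction} is a connected pattern that is rich and not orderable. Let $\cF_K$ be the finite family of all obstructions in $Q_K$.

\begin{proposition}\label{upper}
If $K$ is sufficiently large, then $\pi^*(\cF_K)\le\alpha$.
\end{proposition}

\section{Proof of Proposition~\ref{upper}}\label{sec:upper}

We first treat graphs that contain no obstruction at all. We then show that a graph which is very close to a frame, and has no obstruction in small subcubes, is essentially no denser than that frame. An induction on the dimension combines these two statements.

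\begin{lemma}\label{component}
After decreasing $c$ and $\kappa$, the following holds for all large $k$. Let $C\subseteq Q_k$ be a connected pattern with vertex set $U$ that is not an obstruction. Put $\chi=0$ if $C$ is contained in a frame, and $\chi=1$ otherwise. Then
\begin{align}
e(C)&\le\alpha e(U)+o(k|U|),\label{coarse}\\
e(C)&\le\alpha k|U|/2-c\,(\partial U+\chi|U|)+e^{-\kappa k}|U|.\label{sharp}
\end{align}
\end{lemma}

\begin{proof}
Suppose that $e(C)\ge\beta k|U|$ for a fixed $\beta>0$. Then at least $\beta k$ types occur on at least $\beta|U|/4$ edges each. By averaging, a proportion at least $\beta/4$ of these types occur at one even vertex, and a proportion at least $\beta/4$ of the latter occur at one odd vertex. So $C$ is rich if $k$ is large. Consequently, a pattern that is not rich has $o(k|U|)$ edges and satisfies both bounds. We may therefore assume that $C$ is orderable, with matrix $M$.

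If both types of a direction $x$ occur, put $\lambda_a(x)=M_a(x^+)+M_a(x^-)\in\{0,\pm2\}$. Call $x$ \emph{straight} if at most one of its types occurs, or if $\lambda_a(x)=0$ for all $a\in L$.

\begin{claim}\label{straight}
Let $C'\subseteq C$ be connected. If every direction having both of its types in $C'$ is straight, then $C'$ is contained in a frame.

For each direction $x$ of $C'$, choose a type $\bar x=x^{s_x}$ occurring in $C'$. Put $\eps_{ax}=s_as_xM_{\bar a}(\bar x)$ for $a\ne x$. This is an order matrix, and we extend it arbitrarily to an order matrix on $[k]$. A walk $w$ in $C'$ from $u$ to $v$ has
\[
M_{\bar a}(w)=\sum_xs_xM_{\bar a}(\bar x)(v_x-u_x).
\]
The even endpoints of edges of type $\bar a$ all have the same $a$-th coordinate. By (O2), the values of $h_a$ on those in $C'$ therefore lie in a translate of $\pm B$. They also have a fixed parity, so they lie in an arc. If the other type $a'$ of $a$ occurs in $C'$, then skew-symmetry and straightness give $M_{a'}(\bar x)=-M_{\bar a}(\bar x)$ for $x\ne a$. The same argument then places the values of $h_a$ on edges of type $a'$ in an arc of the other parity. This proves Claim~\ref{straight}.
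\end{claim}

The claim applies to every component of the intersection of $C$ with an edge layer. Let $\overline C$ be the union of the subgraphs of $Q_k$ induced by the vertex sets of these components. The induced subgraphs are edge-disjoint, and each vertex lies in at most two of them. Lemma~\ref{edges}(b) gives $e(C)\le\alpha e(\overline C)+o(k|U|)$, which proves~\eqref{coarse}.

Let $\xi>0$ be a small constant. If $e(C)\le(1-\xi)\alpha k|U|/2$, then~\eqref{sharp} holds for small $c$. Otherwise $e(\overline C)\ge(1-2\xi)k|U|/2$, which we now assume.

\begin{claim}\label{bulk}
There is a set $D'$ of at least $(1-8\xi)k$ straight directions, all occurring in $C$.

Choose $v\in U$ and distinct directions $x,y$ at random, and walk from $v$ in the directions $x,y,x,y$. Each step has probability at most $2\xi$ of being the first one outside $\overline C$. So some direction $x$ lies in a $4$-cycle of $\overline C$ with each of at least $(1-8\xi)(k-1)$ directions $y$. Let $D'$ consist of $x$ and these $y$. Each edge of $\overline C$ can be replaced by a walk of $C$ in the same layer. Hence its type belongs to $L$, and the replacement does not change the value of any $M_a$. The $4$-cycle has value $\pm(\lambda_a(x)-\lambda_a(y))$. By~\eqref{closed}, every $\lambda_a$ is constant on $D'$.

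Call $a\in L$ \emph{flat} if this constant is non-zero. Then $M_a$ is constant on all types of directions in $D'$. By skew-symmetry, at most two directions of $D'$ have a flat type. Suppose that some $p\in L$ is flat. Take three directions of $D'$ that have no flat type. By~\eqref{crit}, $M$ is transitive on every triple consisting of one type of each of them. Replacing the middle element of such a triple by the other type of its direction reverses both comparisons involving it. The resulting triple is not transitive, a contradiction. This proves Claim~\ref{bulk}.
\end{claim}

Put $k'=|D'|$. Let $U_1,U_2,\ldots$ be the vertex sets of the components obtained from $C$ by keeping only the edges with directions in $D'$. Write $\partial'$ for the boundary in these directions and $\partial_a$ for the boundary in direction $a$. Put $\partial^*=\sum_i\partial'U_i$. By Claim~\ref{straight} and Lemma~\ref{edges}(d), the number of edges kept is at most
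\[
\alpha k'|U|/2-c\,\partial^*+e^{-\kappa k'}|U|.
\]
Now fix a direction $a\notin D'$, and let $S_{ij}=\{v\in U_i:v_a=0,\ v^a\in U_j\}$. Then $\sum|S_{ij}|=(|U|-\partial_aU)/2$ and $\sum\partial'S_{ij}\le\partial^*$. Consider the vertices $v\in S_{ij}$ for which $vv^a$ is an edge of $C$ of a given type. By (O2), there is $\psi\in\{\pm1\}^{D'}$ such that $\sum_{x\in D'}\psi_xv_x$ lies in one arc for all of them. By Lemma~\ref{edges}(a), the number of edges of direction $a$ is thus at most
\[
\frac\alpha2(|U|-\partial_aU)+O(\partial^*/k+\rho^{k'}|U|).
\]
If both types occur on one set $S_{ij}$, then there is a closed walk whose value under each row $M_p$ is $\lambda_p(a)$, so $a$ is straight by~\eqref{closed}. Hence $\alpha/2$ may be replaced by $\alpha/4$ when $a$ is not straight. By Claim~\ref{straight}, such a direction exists if $\chi=1$.

We sum over the at most $8\xi k$ directions outside $D'$. For small $\xi$, the terms $O(\partial^*/k)$ add up to at most $c\,\partial^*/2$. Since $\partial U\le\partial^*+\sum_{a\notin D'}\partial_aU$, we obtain~\eqref{sharp} with smaller $c$ and $\kappa$.
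\end{proof}

We fix $c,\kappa\in(0,1)$ satisfying Lemmas~\ref{edges} and~\ref{component}, with $e^{-\kappa}>\rho$.

\begin{corollary}\label{local}
Let $k$ be large and let $G$ be a spanning subgraph of $Q_k$ containing no obstruction. Then $d(G)\le\alpha+e^{-\kappa k}$. If $d(G)\ge\alpha-\delta$ with $\delta\ge e^{-\kappa k}$, then there are a frame $T$ and a union $W$ of components of $G$ such that all edges of $G\setminus T$ lie inside $W$,
\[
|W|=O(k\delta2^k),\qquad\text{and}\qquad\dist(G,T)=O(k\delta).
\]
\end{corollary}

\begin{proof}
Let $W$ be the union of the components that have at most $2^{k-1}$ vertices or lie in no frame. At most one component remains; let $T$ be a frame containing it. Summing~\eqref{sharp} and using~\eqref{iso} gives $e(G)\le\alpha e(Q_k)-c|W|+e^{-\kappa k}2^k$. This bounds $d(G)$ and $|W|$. Finally, $\dist(G,T)\le2|W|/2^k+d(T)-d(G)$.
\end{proof}

\begin{lemma}\label{clean}
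For every sufficiently large $k$ there is $\gamma>0$ such that the following holds for all large $n$. Let $G\subseteq Q_n$ contain no obstruction in any $k$-dimensional subcube, and let $T$ be a frame with $\dist(G,T)\le2^{-n/k^5}$. Then
\[
d(G)\le\alpha-\gamma\dist(G,T)+e^{-n/k^3}.
\]
\end{lemma}

\begin{proof}
Here a subcube may be identified with $Q_k$ in any way, so we may assume that $T$ is standard. Put $\tau=e^{-\kappa k}$ and $\delta=\sqrt\tau$. Let $Q$ be a uniformly random $k$-dimensional subcube. Let $g$ and $\ell$ be the proportions of its edges lying in $G\setminus T$ and in $T\setminus G$. Then $\E(g-\ell)=d(G)-d(T)$ and $\E(g+\ell)=\dist(G,T)$. By Corollary~\ref{local}, we always have $g-\ell\le2\tau$.

Call $Q$ \emph{sparse} if $d(G[Q])<\alpha-\delta$, in which case $g-\ell\le-\delta/2$. Otherwise, Corollary~\ref{local} gives a frame $T_Q$ and a set $W_Q$. We then call $Q$ \emph{regular} if $T_Q=T[Q]$, and \emph{shifted} if not. Let $s=\Pr(Q\text{ is sparse})$.

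\begin{claim}\label{shifted}
$\Pr(Q\text{ is shifted})=O(k^{11}s)$.

Let $F$ be a subcube of dimension $k-1$. By Lemma~\ref{rigid}(a), at most one frame $T_F$ is within distance $k^{-2}$ of $G[F]$. If $F$ is a facet of a subcube $Q$ that is not sparse, then $T_F=T_Q[F]$. Let $\cA_2$ consist of those $F$ for which $T_F$ exists and differs from $T[F]$. Let $\cA_1\subseteq\cA_2$ consist of those for which the two matrices are not equal up to sign.

Every member of $\cA_2$ contains an edge of $G\triangle T$. So among the $2^{n-k+1}$ subcubes with a given direction set, at most $n2^{n-n/k^5}$ belong to $\cA_2$. Let $F,F'$ be a random ordered pair of opposite facets of $Q$. Applying~\eqref{iso} in $Q_{n-k+1}$ for each direction set gives
\[
\Pr(F\in\cA_i)\le2k^5\Pr(F\in\cA_i,\ F'\notin\cA_i)\qquad(i=1,2).
\]
For $i=1$, the event on the right forces $Q$ to be sparse. Thus $\Pr(F\in\cA_1)\le2k^5s$. For $i=2$, it forces $Q$ to be sparse or the matrices of $T_Q$ and $T[Q]$ to be unequal up to sign. The latter is witnessed by two entries, so in that case at least half of the facets of $Q$ lie in $\cA_1$. Hence $\Pr(F\in\cA_2)=O(k^{10}s)$. Every shifted subcube has a facet in $\cA_2$. This proves Claim~\ref{shifted}.
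\end{claim}

In a regular subcube, extra edges can only help where the frame is poorly connected. Call $X\subseteq V(Q_k)$ \emph{small} if $|X|\le\sqrt\delta\,2^k$, and put $c_1=c\kappa/8$. By~\eqref{iso} and Lemma~\ref{edges}(c), every frame $T'$ in $Q_k$ and every small $X$ satisfy $\partial_{T'}X\ge2c_1k|X|-\tau2^k$. For each $T'$, fix a largest small set $X(T')$ with $\partial_{T'}X(T')\le c_1k|X(T')|$. Then $|X(T')|\le\tau2^k$. Write $X_Q=X(T[Q])$, and let $g'$ be the proportion of edges of $Q$ that lie in $G\setminus T$ and meet $X_Q$.

\begin{claim}\label{regular}
If $Q$ is regular, then $g-\ell\le-c_1g+2g'$.

We work inside $Q$ and put $W'=W_Q\setminus X_Q$. The set $W_Q\cup X_Q$ is small, so the choice of $X_Q$ gives
\[
\partial_TW_Q\ge\partial_T(W_Q\cup X_Q)-\partial_TX_Q\ge c_1k|W'|.
\]
None of the edges leaving $W_Q$ belongs to $G$. Let $Y\le k|W'|/2$ be the number of edges of $G\setminus T$ inside $W'$. By~\eqref{coarse} and Lemma~\ref{edges}(b), we have $e_G(W')\le e_T(W')+o(k|W'|)$. So $T\setminus G$ has at least $Y-o(k|W'|)$ edges inside $W'$, and at least $(1+c_1)Y$ edges in $Q$. Every edge of $G\setminus T$ lies inside $W'$ or meets $X_Q$. Thus $\ell\ge(1+c_1)(g-g')$. This proves Claim~\ref{regular}.
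\end{claim}

\begin{claim}\label{sample}
$\E g'\le2\tau^{3/4}\,\E g+O(e^{-2n/k^3})$.

Fix a direction $a$. For a vertex $v$, let $Q$ be the subcube through $v$ with directions $S\cup\{a\}$, where $S$ is a random $(k-1)$-subset of $[n]\setminus\{a\}$. It suffices to show that $\Pr_S(v\in X_Q)\le\tau^{3/4}$ for all but a proportion $O(e^{-2n/k^3})$ of the vertices $v$.

The \emph{state} of a direction $x$ is the pair $(\sum_{y<x}v_y\bmod N,\ v_x)$. By~\eqref{std}, the states of $S\cup\{a\}$ and the residue $z=|v|\bmod2N$ determine both the position $u$ of $v$ in $Q$ and the amounts by which the windows of $T$ are translated in $T[Q]$. Suppose that we fix $z$ and substitute independent uniform states. Then $u$ is uniform. Given $u$, the translations are independent and uniform among the residues with the parity of $|u|-z$. So, given the translations, $u$ is uniform on a parity class, and the event $u\in X_Q$ has probability at most $2\tau$. If we also fix the state of $a$ to be $\zeta$, the probability is at most $4N\tau$.

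For fixed $z$ and $\zeta$, let $p(v)$ be the proportion of sets $S$ for which this event holds when we use $z$, $\zeta$, and the true states of $S$ at $v$. Put $m=\lceil n/k^3\rceil$. For uniform $v$, the moment $\E\,p(v)^m$ is the probability that the event holds for each of $m$ independent sets $S_1,\ldots,S_m$. List their elements in increasing order, with multiplicity, preceded by $0$. Call an element \emph{close} if it exceeds its predecessor by at most $\sqrt k$, and let $q$ be the number of close elements.

By~\eqref{mix}, given the earlier states in the list, the law of the state of an element that is not close is at most $1+O(\rho^{\sqrt k})$ times the uniform law. For a close element, it is at most $2N$ times the uniform law. Comparison with independent uniform states gives
\[
\E\,p(v)^m\le(4N\tau)^m\bigl(1+O(\rho^{\sqrt k})\bigr)^{km}\,\E(2N)^q .
\]
If the elements of $S_1,\ldots,S_m$ are drawn one at a time, each draw increases $q$ by at most two, and it increases $q$ with conditional probability $O(k^{-3/2})$. Hence $\E(2N)^q\le(1+O(k^{-3/2}))^{km}$, and $\E\,p(v)^m\le(8N\tau)^m$. By Markov's inequality,
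\[
\Pr\bigl(p(v)>\tau^{3/4}\bigr)\le(8N\tau^{1/4})^m\le e^{-2m}.
\]
A union bound over $z$ and $\zeta$ proves Claim~\ref{sample}.
\end{claim}

Put $c_2=\delta/k^{12}$. By Claim~\ref{shifted}, the subcubes that are not regular contribute to $\E(g-\ell)$ at most
\[
-\delta s/2+O(\tau k^{11}s)\le-c_2\Pr(Q\text{ is not regular}).
\]
We have $g\le1$, and $8\tau^{3/4}\le c_2\le c_1$ for large $k$. So Claims~\ref{regular} and~\ref{sample} give
\[
\E(g-\ell)\le-c_2\E g+2\E g'\le-\frac{c_2}2\E g+O(e^{-2n/k^3}).
\]
The lemma follows from $2\E g=\E(g-\ell)+\dist(G,T)$ and $d(T)=\alpha+O(\rho^n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
Fix a large $k$, take $K$ large in terms of $k$, and put $\theta_n=e^{-n/k^4}$. We consider only graphs with no aligned copy of a member of $\cF_K$. We prove by induction on $n\ge K$ that every such $G\subseteq Q_n$ with $d(G)\ge\alpha-\theta_n$ is within distance $2^{-n/k^5}$ of a frame. By Lemma~\ref{clean}, this statement in dimension $n$ has two consequences:
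\begin{enumerate}[(i)]
\item every graph under consideration in $Q_n$ has density at most $\alpha+e^{-n/k^3}$;
\item if its density is at least $\alpha-\theta_n$, then it is within distance $2\theta_n/\gamma$ of a frame.
\end{enumerate}
The proposition will follow from (i).

The case $n=K$ follows from Corollary~\ref{local}. Now let $G\subseteq Q_{n+1}$ have density at least $\alpha-\theta_{n+1}$, and let $q$ be the proportion of facets on which its density is at least $\alpha-\theta_n$. Since $d(G)$ is the average of the densities on the facets, (i) gives
\[
-\theta_{n+1}\le q\theta_n-(1-q)\theta_n,
\]
and so $q\ge1/(4k^4)$. Choose $m=\lceil n/(4k^4)\rceil$ of these facets, obtained by fixing distinct coordinates. By (ii), on each of them $G$ is within distance $O_k(\theta_n)$ of a frame. By Lemma~\ref{rigid}(a), these frames agree on pairwise intersections. By Lemma~\ref{rigid}(b), they extend to a frame $T$. The chosen facets miss at most a proportion $2^{1-m}$ of the edges of $Q_{n+1}$. Hence
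\[
\dist(G,T)\le2^{1-m}+O_k(m\theta_n)\le2^{-(n+1)/k^5},
\]
which completes the induction.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

We replace $\cF_K$ by one pattern, and then replace that pattern by an abstract graph.

A \emph{formula} is built from distinct variables using the binary gates $\vee$ and $\wedge$. An assignment is \emph{tight} if no $\vee$ has two true inputs and no $\wedge$ has two false inputs. Let $P\subseteq Q_D$ be a pattern, and take formulas $\varphi_x$, $x\in D$, on disjoint sets of variables. The corresponding \emph{blow-up} of $P$ is a pattern in the cube on all these variables. Its edges are the pairs of adjacent tight assignments whose vectors of values $(\varphi_x)_{x\in D}$ form an edge of $P$. The next lemma is the duplication argument of~\cite{zhu}, applied at an arbitrary density.

\begin{lemma}\label{blowup}
If every member of a finite family $\cF$ has a blow-up containing an aligned copy of $P$, then $\pi^*(P)\le\pi^*(\cF)$.
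\end{lemma}

\begin{proof}
Let $G\subseteq Q_n$ have density at least $\pi^*(\cF)+\eta$, with $\eta>0$ fixed and $n\to\infty$. A positive proportion of the subcubes of some fixed dimension contain a member of $\cF$. So for some $F\in\cF$, a random aligned copy of $F$ lies in $G$ with probability $p$ bounded away from zero.

Every blow-up arises by repeatedly replacing a direction $x$ by $x'\vee x''$ or $x'\wedge x''$. One such step produces two copies of $F$ that share the facet $v_x=0$ or $v_x=1$, respectively, and use different directions for $x$. Condition on the image of that facet. By the Cauchy--Schwarz inequality, the probability for the new pattern is at least $p^2-o(1)$. Thus $G$ contains an aligned copy of any fixed blow-up of $F$.
\end{proof}

\begin{proposition}\label{product}
For any obstructions $C_1,\ldots,C_m$, there is a connected pattern $P$, contained in an edge layer, that has an aligned copy in a blow-up of each $C_i$ and has no aligned copy in any $G_n$.
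\end{proposition}

\begin{proof}
Let $L_i$ be the set of types of $C_i$. Let $Z_i\subseteq L_i$ be nine types witnessing richness, and let $r_i$ be an even vertex at which they occur. These types have distinct directions. Let $\Gamma$ be the graph whose vertices are the tuples of vertices of $C_1,\ldots,C_m$ of a common parity, two tuples being adjacent if they are adjacent in every coordinate. This graph is connected, since walks can be padded by going back and forth. Its edges have types in $L=\prod L_i$, and all of these types occur. We say that $\bx,\ba\in L$ \emph{meet at $i$} if $x_i$ and $a_i$ have the same direction, and that they are \emph{disjoint} if they meet nowhere.

Let $J$ be large. A \emph{letter} is a triple $(\bx,s,\bj)\in L\times\{+,-\}\times[J]^m$. It \emph{may precede} $(\ba,s',\bj')$ if $j_i<j_i'$ whenever $\bx$ and $\ba$ meet at $i$. A \emph{word} is a sequence of letters such that each may precede all later ones, the signs are $+,-,+,\ldots$, and the types are those of a walk in $\Gamma$ from $\mathbf r=(r_1,\ldots,r_m)$. In the cube whose directions are the letters, each word describes a path from the origin. Let $P$ be the union of these paths. It is connected, and it lies in an edge layer after complementing the coordinates of sign $-$.

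\begin{claim}\label{contained}
For each $i$, some blow-up of $C_i$ contains an aligned copy of $P$.

Fix a direction $x$ of $C_i$. List the letters whose $i$-th type has direction $x$ as $\ell_1,\ell_2,\ldots$, in non-decreasing order of $j_i$. The type and sign of such a letter determine whether it raises or lowers coordinate $x$ in $C_i$. Start with a dummy variable. Attach $\ell_1,\ell_2,\ldots$ in turn to the formula built so far, using $\vee$ for raising letters and $\wedge$ for lowering letters. This defines $\varphi_x$.

Initially, give the dummy variable the value of coordinate $x$ at $r_i$, set the raising letters to $0$, and set the lowering letters to $1$. A word flips letters in the order of the list, and it alternately raises and lowers coordinate $x$. So the assignment stays tight, and the value of $\varphi_x$ follows coordinate $x$ along the walk in $C_i$. This proves Claim~\ref{contained}.
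\end{claim}

Suppose that $G_n$ contains an aligned copy of $P$, in which the origin is sent to $v$ and the letter $\ell$ is sent to the direction $\iota(\ell)$. We show that some $C_i$ is orderable, a contradiction.

The product Ramsey theorem~\cite[Section~5.1]{GRS} states that, given $t_1,\ldots,t_q$ and $\Lambda$, if $J$ is large then every $2$-colouring of $\prod_u\binom{[J]}{t_u}$ is constant on $\prod_u\binom{J_u}{t_u}$ for some $\Lambda$-sets $J_u$. Applying it repeatedly, we obtain a set $J_{i,x}$ of size $\L=2N|V(\Gamma)|+3$ for each $i$ and each direction $x$ of $C_i$, with the following properties. Consider only letters with $j_i\in J_{i,x}$ for all $i$, where $x$ is the direction of their $i$-th type.
\begin{itemize}
\item For $\ell=(\bx,s,\bj)$, the sign $\sigma(\bx,s)=1-2v_{\iota(\ell)}$ does not depend on $\bj$.
\item If $\ell=(\bx,s,\bj)$ may precede $\ell'=(\ba,+,\bj')$, then the sign $R_\ba(\bx,s)$ of $\iota(\ell')-\iota(\ell)$ does not depend on $\bj$ or $\bj'$.
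\end{itemize}

Fix $\ba\in L$, and consider a walk of length at most $2N|V(\Gamma)|$ from $\mathbf r$ to the even endpoint of an edge of type $\ba$. Together with that edge, it gives a word: use the $t$-th smallest available indices at step $t$, and the largest ones for the final edge. The final edge is sent into $G_n$. Hence the sum of $\sigma(\bx,s)R_\ba(\bx,s)$ over the steps of the walk lies in a translate of $B$ depending only on $\ba$. The same holds for walks of any length, since every reachable pair of a vertex and a residue is reachable within $2N|V(\Gamma)|$ steps.

As in~\eqref{closed}, this sum vanishes on closed walks of length at most four. Closed walks of length two show that the summand changes sign with $s$. We now omit $s$ when it is $+$, and put $\psi_\ba(\bx)=\sigma(\bx)R_\ba(\bx)$. The sum along a walk $w$ is then $\psi_\ba(w)$.

Write elements of $L$ as $(x,\by)$ with $x\in L_i$, and put $Z_{-i}=\prod_{j\ne i}Z_j$. Suppose that $x,x'\in L_i$ occur at a common vertex, and let $\by,\by'\in Z_{-i}$. Then $\Gamma$ has a closed walk with types
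\[
(x,\by),\ (x',\by),\ (x',\by'),\ (x,\by').
\]
Indeed, in the other coordinates we start at the vertices of the opposite parity supplied by richness. Since $C_i$ is connected, it follows that
\begin{equation}\label{add}
\psi_\ba(x,\by)-\psi_\ba(x,\by')\ \text{ does not depend on }x\in L_i .
\end{equation}

\begin{claim}\label{dictator}
There is an $i$ such that, for all $\ba\in L$ and $x\in L_i$, the value $\psi_\ba(x,\by)$ does not depend on $\by\in Z_{-i}$.

By~\eqref{add}, the restriction of each $\psi_\ba$ to $Z=\prod Z_j$ is a sum of functions of one coordinate. It takes only the values $\pm1$, so it depends on at most one coordinate. Again by~\eqref{add}, it suffices to show that one coordinate serves for all $\ba$.

Give each $\bx$ its smallest indices and each $\ba$ its largest. Then the sets $\{\bx:R_\ba(\bx)=1\}$ are initial segments of one linear order. So the restrictions can be arranged in a sequence along which each point of $Z$ changes sign at most once. Suppose that $f$ comes before $g$, and that they are non-constant functions of different coordinates. A function of one coordinate that agrees with $f$ on $\{f=g\}$ must be $f$ or $g$. This applies to every term between $f$ and $g$. Earlier terms agree with $f$ on $\{f=-g\}$, and later terms agree with $g$ there. So all terms belong to $\{\pm f,\pm g\}$.

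On the other hand, $Z$ contains nine pairwise disjoint elements, and $R$ orders them linearly. The first, third, fifth, seventh, and ninth of them give five distinct restrictions, a contradiction. This proves Claim~\ref{dictator}.
\end{claim}

For this $i$, define
\[
M^{\by}_a(x)=\sigma(a,\by)\,\psi_{(a,\by)}(x,\by')\qquad(a,x\in L_i,\ \by\in Z_{-i}),
\]
which does not depend on $\by'\in Z_{-i}$. For disjoint $\ba,\bx$ we have $R_\ba(\bx)=-R_\bx(\ba)$. Take pairwise disjoint $\by,\by',\by''\in Z_{-i}$. If $a$ and $x$ have different directions, then
\[
M_a^{\by}(x)=-M_x^{\by'}(a)=M_a^{\by''}(x)=-M_x^{\by}(a).
\]
Thus $R$ is skew-symmetric on such pairs within $L_i\times\{\by\}$. Moreover, $R_\ba(\bx)=R_\bx(\bx')=1$ implies $R_\ba(\bx')=1$, as we see by giving $\bx',\bx,\ba$ their first, second, and third indices. Therefore $M^{\by}$ satisfies (O1).

Every walk from $r_i$ in $C_i$ lifts to $\Gamma$ by going back and forth along edges of type $\by$ in the other coordinates. Since $-B$ is a translate of $B$, the matrix $M^{\by}$ also satisfies (O2). So $C_i$ is orderable. This proves Proposition~\ref{product}.
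\end{proof}

\begin{lemma}\label{abstract}
Every connected pattern $P$ in an edge layer has a connected layered blow-up $H$ such that every subgraph of a sufficiently large cube isomorphic to $H$ contains an aligned copy of $P$.
\end{lemma}

\begin{proof}
Discard the directions not used by $P$. Let $t$ be large, and replace each direction $x$ by the formula $\bigwedge_{i\le t}\bigvee_{j\le t}x_{ij}$. The tight assignments of this formula, with the edges that change its value, form a connected $t$-regular graph $\Omega$. They have weight $t$ or $t-1$ according to their value, so the blow-up $H$ is layered. Every choice $\be=(e_x)$ of one edge of $\Omega$ for each direction gives a copy $P_\be$ of $P$ in $H$. These copies cover $H$, and two of them intersect if they differ only by replacing one $e_x$ with an incident edge. So $H$ is connected.

Embed $H$ arbitrarily in a cube, and colour its edges by their directions there. The colouring is proper, and every closed walk uses each colour an even number of times. Choose $\be$ uniformly at random, and let $f$ be an edge of $P$ of direction $x$. Suppose that we condition on all $e_y$ with $y\ne x$, and on the endpoint of $e_x$ with a prescribed value. Then the image of $f$ is uniform among $t$ edges at one vertex, and so its colour is uniform among $t$ colours.

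The image of an edge of another direction is determined by such a conditioning. Hence it has the same colour as $f$ with probability at most $1/t$.

Next, consider a path in $P$ whose first and last edges $f,f'$ have direction $x$ and whose other edges do not. Its two ends have the same $x$-th coordinate. Obtain $\be'$ from $\be$ by resampling $e_x$, keeping the endpoint with that value. The images of the path in $P_\be$ and $P_{\be'}$ form a closed walk. With probability $1-O_P(1/t)$, the colour of $f$ in $P_\be$ occurs neither on the second image nor on the inner edges of the first. It must then be the colour of $f'$ in $P_\be$.

Since $P$ is connected, any two edges of the same direction are linked by a sequence of such paths. By a union bound, for large $t$ there is an $\be$ such that two edges of $P_\be$ have the same colour exactly when they have the same direction in $P$. By connectivity, this copy of $P$ is aligned.
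\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $K$ as in Proposition~\ref{upper}. The family $\cF_K$ is non-empty, since $\alpha<1$. Apply Proposition~\ref{product} to its members to obtain $P$, and Lemma~\ref{abstract} to obtain $H$. For large $n$, the graph $G_n$ is $H$-free, so $\pi_\square(H)\ge\alpha$. Two applications of Lemma~\ref{blowup} give
\[
\pi_\square(H)\le\pi^*(H)\le\pi^*(P)\le\pi^*(\cF_K)\le\alpha .
\]
This proves Theorem~\ref{main}.
\end{proof}

\section{Concluding Remarks}

\paragraph{Stability.}
For the family $\cF_K$, statements (i) and (ii) in the proof of Proposition~\ref{upper} give more than the limiting density. The extremal density exceeds $\alpha$ by at most an exponentially small amount, and every graph of density at least $\alpha-\theta_n$ avoiding $\cF_K$ is exponentially close to a frame.

\paragraph{Small graphs.}
The graphs in Theorem~\ref{main} are very large, and the proof does not determine the density of $C_4$, $C_6$, or $C_{10}$. It relies on the structural information in Corollary~\ref{local}, which we do not have when only one short cycle is forbidden.

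\paragraph{Open Questions.}
Is there a graph whose hypercube Tur\'an density is irrational? Can every rational in $[0,1)$ be attained exactly by a graph of bounded maximum degree?

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{rigid}]
For (a), the edges of a given direction in the two frames correspond to subsets $\{\psi\cdot v\in A\}$ and $\{\psi'\cdot v\in A'\}$ of $V(Q_{k-1})$, where $A,A'$ are windows. After possibly negating $(\psi',A')$, the vectors $\psi,\psi'$ agree in at least half of the coordinates. If $\psi=\psi'$ and $A\ne A'$, then by~\eqref{mix} the subsets differ on a proportion at least $1/(2N)-o(1)$ of the vertices.

If $\psi\ne\psi'$, write $\psi\cdot v=s+t$ and $\psi'\cdot v=s-t$, where $s$ comes from the coordinates of agreement. There are two consecutive residues that $t$ takes with probability at least $1/(4N)$ each. Since $A\ne A+2$, we have $A-t\ne A'+t$ for at least one of them. Applying~\eqref{mix} to $s$ shows that the subsets differ on a proportion at least $1/(8N^2)-o(1)$.

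The assumption on the distance therefore forces the two descriptions to agree in each direction up to a sign. By skew-symmetry, all these signs are equal.

For (b), we may assume that all the facets contain the origin. Choose two directions $p,q$ belonging to all of them, and normalise each matrix by $\eps_{pq}=1$. By (a), any two descriptions agree on their common directions. So they define a skew-symmetric matrix and windows on $[k]$. As $m\ge4$, any three directions belong to one of the facets. Transitivity can be checked on triples, so~\eqref{crit} shows that the matrix is an order matrix.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{edges}]
We may assume that $T$ is standard. Let $f=1_U$, and let $\Delta=A_T-\alpha A_{Q_k}$, where $A_G$ denotes the adjacency matrix of $G$. Norms and inner products use counting measure.

\begin{claim}\label{flux}
Let $g:V(Q_k)\to[-1,1]$ have average $O(\rho^t)$ on every $t$-dimensional subcube, for all $t$. If $|g|\le\eta$ outside a set $X$, then
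\[
|\langle f,g\rangle|\le k|X|+O\bigl(\sqrt\eta\,\partial U/k+\rho^k|U|\bigr).
\]

Take a random ordering $x_1,\ldots,x_k$ of the directions, and let $E_t$ average over the first $t$ of them. The function $f_t=E_{t-1}f-E_tf$ satisfies $\|f_t\|_1\le\partial_{x_t}U$ and $\|f_t\|_\infty\le1$. Thus $|\langle f_t,g\rangle|\le\eta\,\partial_{x_t}U+|X|$. Also, $\langle f_t,g\rangle=\langle f_t,E_{t-1}g\rangle=O(\rho^t\partial_{x_t}U)$. Together these give
\[
|\langle f_t,g\rangle|\le|X|+O\bigl(\sqrt{\eta\rho^t}\,\partial_{x_t}U\bigr).
\]
Sum over $t$, and use $\E\,\partial_{x_t}U=\partial U/k$ and $\langle E_kf,g\rangle=O(\rho^k|U|)$. This proves Claim~\ref{flux}.
\end{claim}

Part (a) follows from~\eqref{mix} by taking $g(v)=1_A(\psi\cdot v)-|A|/(2N)$, $\eta=1$, and $X=\varnothing$. Part (b) follows from the next claim, since $\langle f,\Delta f\rangle=2e_T(U)-2\alpha e(U)$.

\begin{claim}\label{spectral}
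The operator norm of $\Delta$ is $o(k)$.

A window has equally many even and odd elements. So $1_{B_a}(h)=\alpha+\sum_\omega\beta_{a,\omega}\omega^h$ with $|\beta_{a,\omega}|\le1$, where $\omega$ ranges over the $2N$-th roots of unity other than $\pm1$. Fix $\omega$. Let $R_a$ send the basis vector of $v$ to $\beta_{a,\omega}\omega^{h_a(v)}$ times that of $v^a$ if $v_a=0$, and to zero otherwise. It suffices to show that $\|\sum_aR_a\|=o(k)$.

For $x<y<z$, equation~\eqref{std} gives $R_xR_y^*R_z=\omega^2R_zR_y^*R_x$. Indeed, the two products use the same values of $h_x$ and $h_z$, and values of $h_y$ differing by two. Hence the sums $X,Y,Z$ of the $R_a$ over three consecutive intervals satisfy $XY^*Z=\omega^2ZY^*X$.

Scale these sums by a common factor so that the largest norm is one, and write $\|X+Y+Z\|=3-\delta$. Choose unit vectors $u,w$ with $\langle(X+Y+Z)u,w\rangle=3-\delta$. Each of the three inner products has real part at least $1-\delta$. So $Xu$ and $Zu$ are within $\sqrt{2\delta}$ of $w$, and $Y^*w$ is within $\sqrt{2\delta}$ of $u$. Both $XY^*Zu$ and $ZY^*Xu$ are then within $3\sqrt{2\delta}$ of $w$. Therefore $\delta\ge\delta_0:=|1-\omega^2|^2/72>0$. By induction, the sum over an interval of length at most $3^j$ has norm at most $(3-\delta_0)^j$. This proves Claim~\ref{spectral}.
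\end{claim}

\begin{claim}\label{degree}
For fixed $\eta>0$, the set $X_\eta=\{v:|\deg_T(v)-\alpha k|>\eta k\}$ has size at most $e^{-\Omega_\eta(k)}2^k$.

Fix $z\in\Z_{2N}$. For a random $v$, count the directions $a$ with $2\sum_{x<a}v_x+v_a-z\in B_a$. Given $v_1,\ldots,v_t$, a direction $a>t$ is counted with probability $\alpha+O(\rho^{a-t})$. So the count has mean $\alpha k+O(1)$, and exposing one more coordinate changes its conditional expectation by $O(1)$. By~\eqref{std}, the count equals $\deg_T(v)$ when $z\equiv|v|$. Azuma's inequality and a union bound over $z$ prove Claim~\ref{degree}.
\end{claim}

Let $\nu(v)$ be the number of edges of $Q_k$ at $v$ that cross between $U$ and its complement. Let $\nu_T(v)$ be the number of these that lie in $T$.

\begin{claim}\label{pointwise}
For fixed $\eta>0$, all but $|X_\eta|+o(\partial U/k)$ vertices satisfy $|\nu_T(v)-\alpha\nu(v)|\le3\eta k$.

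The difference equals $\Delta f(v)$ if $v\notin U$, and $\Delta(1-f)(v)$ if $v\in U$. By symmetry, it suffices to treat $\Delta f$. Let $t=\lceil\eta^{-2}\rceil$ and $g=(A_{Q_k}/k)^tf$. Then $\|f-g\|_2^2\le\|f-g\|_1\le2t\,\partial U/k$. By Claim~\ref{spectral}, we have $|\Delta(f-g)|\le\eta k$ outside $o(\partial U/k)$ vertices.

Fix $v$, and let $F$ be the value of $f$ at the vertex obtained from $v$ by flipping independent uniform directions $x_0,\ldots,x_t$. Then $\E(F\mid x_j)=g(v^{x_j})$ for each $j$. After centring, these are the projections of $F$ onto orthogonal subspaces. Hence $(t+1)\operatorname{Var}_x g(v^x)\le\operatorname{Var}F\le1$. So the values $g(v^x)$ differ from their mean by at most $\eta$ on average. It follows that $|\Delta g(v)|\le|\deg_T(v)-\alpha k|+\eta k$. This proves Claim~\ref{pointwise}.
\end{claim}

We now prove (c). Put $\Sigma=\frac1k\sum_v\nu(v)^2$, and regard the crossing edges of direction $a$ as a set $S_a\subseteq V(Q_{k-1})$. If $uv$ is crossing and its translate $u^xv^x$ is not, then $uu^x$ or $vv^x$ is crossing. Hence $\sum_a\partial S_a\le k\Sigma$. Applying (a) to every $S_a$ gives
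\[
\partial_TU\ge\frac\alpha2\partial U-O(\Sigma).
\]
We are done unless $\Sigma\ge\beta\,\partial U$ for a suitable constant $\beta>0$. In that case, since $\sum_v\nu(v)=2\partial U$, at least $\beta\,\partial U/(2k)$ vertices have $\nu(v)\ge\beta k/4$. By Claim~\ref{pointwise} with $\eta=\alpha\beta/24$, all but $|X_\eta|+o(\partial U/k)$ of them have $\nu_T(v)\ge\alpha\beta k/8$. Part (c) now follows from Claim~\ref{degree}.

For (d), put $g(v)=\deg_T(v)/k-\alpha$, so that
\[
2e_T(U)=\alpha k|U|+k\langle f,g\rangle-\partial_TU .
\]
By~\eqref{mix}, Claim~\ref{flux} applies to $g$ with $X=X_\eta$. Take $\eta$ small in terms of the constant $c$ in (c). For some constant $\kappa_1>0$, we obtain
\[
2e_T(U)\le\alpha k|U|-\frac c2\partial U+e^{-2\kappa_1k}2^k .
\]
This gives (d) when $|U|\ge e^{-\kappa_1k}2^k$. For smaller $U$, inequality~\eqref{iso} gives $\partial U\ge\kappa_1k|U|$. Part (b) then yields $e_T(U)\le\alpha k|U|/2-(\alpha/2-o(1))\partial U$. Decreasing $c$ and $\kappa$ completes the proof of Lemma~\ref{edges}.
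\end{proof}

\end{document}
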